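\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\def\er{\varepsilon}
\def\la{\lambda}
\def\de{\delta}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\n{\nabla}
\def\dd{\partial}
\def\div{\operatorname{div}}
\def\rot{\operatorname{rot}}
\def\dist{\operatorname{dist}}
\def\dom{\operatorname{Dom}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{Absolute continuity of the spectrum of the periodic\\
Maxwell operator in Lipschitz cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

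\begin{abstract}
We study the Maxwell operator in a perfectly conducting cylinder filled with
an isotropic medium which is periodic along the axis.
Absolute continuity of its spectrum was known for rectangular and circular
cross-sections. We prove it for every bounded Lipschitz cross-section.
The coefficients are of class $C^1$, and may be multiplied by discontinuous
transversal profiles; for a convex cross-section the class $W^2_{3/2}$ is also sufficient.
The same result is obtained for the Schr\"odinger operator with the Robin condition,
with the critical integrability exponents for both potentials.\footnote{Key words and phrases:
Maxwell operator, periodic waveguide, absolute continuity, Robin condition, Lipschitz domains.}
\end{abstract}

\section*{Introduction}
\subsection{Functional spaces}
Throughout the paper $U\subset\R^2$ is a bounded domain with Lipschitz boundary,
possibly multiply connected, and
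$$
\Pi=U\times\R,\qquad \O=U\times(0,1),\qquad \Gamma=\dd U\times(0,1).
$$
We write $x=(x',x_3)$. ``Periodic'' means periodic in $x_3$ with period $1$.
The Hermitian product of vectors is $\<u,w\>=u\cdot\overline w$.
The permittivity $\er$ and the permeability $\mu$ are scalar periodic functions in $\Pi$ with
\begin{equation}
\label{01}
\er,\mu>0,\qquad \er^{\pm1},\ \mu^{\pm1}\in L_\infty(\Pi).
\end{equation}
For a function $s$ with the same properties put $\div_s u=s^{-1}\div(su)$ and
$$
F(\Pi,s)=\{u\in L_2(\Pi,\C^3):\ \rot u,\ \div_s u\in L_2\}.
$$

\begin{defi}
A field $u\in F(\Pi,s)$ belongs to $F(\Pi,s,\tau)$, and we write $u_\tau=0$,
if its extension by zero has square integrable curl in $\R^3$.
It belongs to $F(\Pi,s,\nu)$, and we write $(su)_\nu=0$,
if the extension of $su$ by zero has square integrable divergence.
\end{defi}

Since the boundary is Lipschitz, these are the usual perfect conductivity conditions:
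they allow integration by parts against all fields with square integrable curl,
and against all functions from $W^1_2$, respectively.
We use the same definitions for plane fields in $U$, with $\rot f=\dd_1f_2-\dd_2f_1$.

For $k\in\C$ let $F_k(s,\tau)$ be the space of fields $u$ such that
$$
u(x',x_3+1)=e^{ik}u(x),\qquad
\zeta(x_3)u\in F(\Pi,s,\tau)\quad\forall\ \zeta\in C_0^\infty(\R).
$$
The space $F_k(s,\nu)$ is defined similarly.

\subsection{Maxwell and Schr\"odinger operators}
The Maxwell operator
$$
{\cal M}(E,H)=(i\er^{-1}\rot H,\ -i\mu^{-1}\rot E)
$$
acts in the subspace of $L_2(\Pi,\C^3;\er\,dx)\oplus L_2(\Pi,\C^3;\mu\,dx)$
given by $\div(\er E)=\div(\mu H)=0$, $(\mu H)_\nu=0$.
Its domain is the intersection of this subspace with
$F(\Pi,\er,\tau)\oplus F(\Pi,\mu,\nu)$. The extended operator
$$
{\cal L}(E,\varphi,H,\eta)=
\bigl(i\er^{-1}\rot H+i\n\eta,\ -i\div(\mu H),\ -i\mu^{-1}\rot E-i\n\varphi,\ i\div(\er E)\bigr)
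$$
has the domain
$F(\Pi,\er,\tau)\oplus W^1_2(\Pi)\oplus F(\Pi,\mu,\nu)\oplus\mathring W^1_2(\Pi)$.
Both operators are self-adjoint, and ${\cal M}$ is the part of ${\cal L}$
in a reducing subspace on which $\varphi=\eta=0$, see \cite{BS,FP15}.

We also consider the Schr\"odinger operator ${\cal H}$ generated by the form
\begin{equation}
\label{02}
\int_\Pi\left(|\n u|^2+\<Vu,u\>\right)dx+\int_{\dd\Pi}\<\sigma u,u\>\,dS
\end{equation}
on $W^1_2(\Pi,\C^m)$ (the Robin condition) or on $\mathring W^1_2(\Pi,\C^m)$.
Here $V$ and $\sigma$ are periodic complex $(m\times m)$-matrix functions with
\begin{equation}
\label{03}
V\in L_{3/2}(\O),\qquad \sigma\in L_2(\Gamma).
\end{equation}
The form is closed and sectorial, because $W^1_2(\O)$ is embedded in $L_6(\O)$
and in $L_4(\Gamma)$. The exponents in \eqref{03} are the smallest ones which guarantee this.

\subsection{Transversal profiles}
The following class describes cores, claddings and partial fillings of a waveguide.

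\begin{defi}
\label{d02}
Let $\Sigma$, $\dd U\subset\Sigma\subset\overline U$, be a finite union of closed arcs
which meet only at their endpoints, each arc being the graph of a Lipschitz function
in some Cartesian coordinates. A \emph{profile} is a positive function $s$ on $U$
such that $s^{\pm1}\in W^1_\infty(U\setminus\Sigma)$.
\end{defi}

The set $\Sigma$ is fixed, and all profiles refer to it.
If the only profile involved is $s=1$, we take $\Sigma=\dd U$.
A point of $\Sigma$ is called \emph{regular} if it is not an endpoint
and the arc has a tangent there.
By the Rademacher theorem, almost all points of $\Sigma$ (with respect to length) are regular.
Profiles have one-sided limits at regular points. We put
$$
S(r)=\{x'\in U:\ \dist(x',\Sigma)<r\}.
$$

\section{Absolute continuity of the spectrum}
\subsection{Statement of the results}

\begin{theorem}
\label{t11}
Let $U\subset\R^2$ be a bounded domain with Lipschitz boundary, and let $\er$, $\mu$
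be scalar periodic functions satisfying \eqref{01}. Assume one of the following:

a) $\er(x)=\er_0(x')\er_1(x)$ and $\mu(x)=\mu_0(x')\mu_1(x)$, where
$\er_1,\mu_1\in C^1(\overline\Pi)$ and $\er_0,\mu_0$ are profiles;

b) $U$ is convex and $\er,\mu\in W^2_{3/2}(\O)$.

\noindent
Then the spectrum of the Maxwell operator ${\cal M}$ is purely absolutely continuous.
\end{theorem}

\begin{theorem}
\label{t12}
Let $U\subset\R^2$ be a bounded domain with Lipschitz boundary, and let the periodic
matrix functions $V$, $\sigma$ satisfy \eqref{03}. Then ${\cal H}$ has no eigenvalues.
If $V$ and $\sigma$ are Hermitian, the spectrum of ${\cal H}$ is purely absolutely continuous.
\end{theorem}

\begin{rem}
Case a) with $\er_0=\mu_0=1$ covers all isotropic periodic media of class $C^1$.
Profiles allow jumps across the surfaces $\Sigma\times\R$, but the ratio of the
one-sided values does not depend on $x_3$. We do not treat general discontinuous media.
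\end{rem}

The proof also applies to modulated two-dimensional photonic crystals in the whole space.

\begin{theorem}
\label{t13}
Let $\Lambda$ be a lattice in $\R^2$, and let $\er_0,\mu_0$ be profiles on the torus
$\R^2/\Lambda$. Let $\er_1,\mu_1\in C^1(\R^3)$ be positive and $(\Lambda\times\Z)$-periodic.
Then the Maxwell operator in $\R^3$ with the coefficients
$\er_0(x')\er_1(x)$, $\mu_0(x')\mu_1(x)$ has purely absolutely continuous spectrum.
\end{theorem}

\subsection{Comments}
A survey of the absolute continuity problem for periodic operators is given in \cite{Ku}.
For the Maxwell operator with smooth scalar coefficients in $\R^3$ the problem
was solved by A.~Morame \cite{Mo}. T.~Suslina \cite{Su} lowered the smoothness,
essentially to $W^2_{3/2}$, and treated a layer.
For nonsmooth matrix coefficients eigenvalues can occur, as shown by M.~Demchenko \cite{De}.

N.~Filonov and A.~Prokhorov proved in \cite{FP15} that electromagnetic fields
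in convex domains, including periodic cylinders, belong to $W^1_2$.
In \cite{FP18} they used this to reduce the problem in a cylinder with convex piecewise
$C^2$ (or with $C^2$) cross-section to the absence of eigenvalues for a matrix
Schr\"odinger operator with a Robin-type condition.
The latter was known, by the work of I.~Kachkovskiy, for a rectangle and for a disk
(see \cite{Ka} and the references in \cite{FP18}).
This gave absolute continuity for a rectangle with $\er,\mu\in W^2_p$, $p>3/2$,
and for a disk with $\er,\mu\in W^2_2$.
The case of an arbitrary cross-section is stated in \cite{FP18} as an open question.
Theorem \ref{t11} b) contains both of these results.
Theorem \ref{t11} a) covers also domains with re-entrant edges,
where the fields need not belong to $W^1_2$.
If $\er$ and $\mu$ depend on $x_3$ only, the variables separate;
this case was studied by N.~Filonov \cite{Fi}.

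For the Schr\"odinger operator with $\sigma=0$ in a smooth three-dimensional cylinder,
N.~Filonov and I.~Kachkovskiy \cite{FK} assumed $V\in L_p$, $p>3/2$.
K.~Krupchyk and G.~Uhlmann \cite{KU} reached the critical exponent for
smooth product metrics without boundary.

We use the complex quasimomentum method of L.~Thomas \cite{Th}.
The substitution in \S\ref{s51} is the one from \cite{Su,FP18}, written in a weak form.
The norms in \S\ref{s4}, the averaging over the large parameter and the approximation
of $C^1$ coefficients are modelled on the work of B.~Haberman and D.~Tataru \cite{HT}
on the Calder\'on problem.

The main new step is Theorem \ref{t21}: for most large $t$, combinations of eigenfunctions
of the cross-section with frequencies near $t$ carry almost no mass within a wavelength
of $\Sigma$. For smooth boundaries there are quantitative trace estimates \cite{Ta},
but they are not available here, and we use a counting argument instead.
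At frequency $T$ the set $\Sigma$ consists of about $T$ pieces of wavelength size.
All but $o(T)$ of them are nearly straight, and a straight piece cannot retain a wave.
The other pieces can spoil only $o(T)$ of the $T$ unit intervals in $[T,2T]$.
This count relies on the cross-section being two-dimensional.

\subsection{Reduction to complex quasimomenta}
We use the Thomas scheme in the following form.

\begin{lemma}
\label{l11}
Suppose that for every $\la\in\R$ there is $k\in\C$ such that the system
\begin{equation}
\label{11}
\rot E=i\la\mu H,\qquad \rot H=-i\la\er E,\qquad \div(\er E)=\div(\mu H)=0
\end{equation}
has no nontrivial solution $(E,H)\in F_k(\er,\tau)\oplus F_k(\mu,\nu)$.
Then the spectrum of ${\cal M}$ is purely absolutely continuous.
\end{lemma}

\begin{proof}
The Gelfand transform represents ${\cal L}$ as the direct integral over $k\in(-\pi,\pi)$
of operators ${\cal L}(k)={\cal L}(0)+k{\cal B}$ on $U\times(\R/\Z)$,
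with ${\cal B}$ bounded and self-adjoint.
Their resolvents are compact, since the boundary is Lipschitz \cite{Pi}.
So their eigenvalues and eigenvectors can be chosen analytic in $k\in\R$.
Hence ${\cal L}$, and with it ${\cal M}$, has no singular continuous spectrum
(see \cite[Theorem VII.3.9]{Kato} and \cite[\S XIII.16]{RS}).

Let ${\cal T}(k)$, $k\in\C$, be the restriction of ${\cal L}(k)-\la$ to the vectors
with $\varphi=\eta=0$. Its kernel, multiplied by $e^{ikx_3}$, is the space of solutions
of \eqref{11}. The operators ${\cal T}(k)$ depend linearly on $k$ and have closed ranges
and finite-dimensional kernels.
By \cite[Theorems IV.5.22, IV.5.31]{Kato}, every $k_0$ has a punctured neighbourhood in which
$\dim\ker{\cal T}(k)$ is constant and does not exceed $\dim\ker{\cal T}(k_0)$.
As the kernel is trivial at one point, it is trivial outside a discrete set.
An eigenvector of ${\cal M}$ with eigenvalue $\la$ would give a nontrivial kernel
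for a set of real $k$ of positive measure.
\end{proof}

In case b) we need the following regularity result.

\begin{theorem}[{\cite[Theorem 1.4]{FP15}}]
\label{tFP}
Let $U$ be convex, and let $s>0$ be periodic, $s^{\pm1}\in L_\infty$, $s\in W^1_3(\O)$.
Then $F(\Pi,s,\tau)$ and $F(\Pi,s,\nu)$ coincide, with equivalent norms, with the subspaces
of $W^1_2(\Pi,\C^3)$ where the corresponding boundary conditions hold for the traces.
\end{theorem}

\subsection{Plan of the paper}
In \S\ref{s2} we prove the non-concentration theorem for scalar operators on the cross-section.
In \S\ref{s3} we express the vector operators through the scalar ones.
In \S\ref{s4} we deduce estimates for the quasimomenta $k=\pi+it$, valid for most $t$.
Theorems \ref{t11}, \ref{t12} and \ref{t13} are proved in \S\ref{s5}.

\section{Eigenfunctions on the cross-section}
\label{s2}
\subsection{Non-concentration theorem}
For a profile $s$ let $A_D(s)$ and $A_N(s)$ be the operators $-\div_s\n$ in $L_2(U;s\,dx')$
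generated by the form $\int_U s|\n\phi|^2dx'$ on $\mathring W^1_2(U)$ and on $W^1_2(U)$.
Let $A$ be one of them. Denote its eigenvalues by $p_j^2$, $p_j\ge0$, and its orthonormal
eigenfunctions by $\phi_j$. Put
$$
{\cal E}(t,M)=\operatorname{span}\{\phi_j:\ |p_j-t|\le M\}.
$$
The symbol $\|\cdot\|$ stands for the $L_2$-norm, with the weight $s$ when a profile is given.

The Nash inequality in $U$ gives $\|e^{-\theta A}\|_{L_2\to L_\infty}\le C\theta^{-1/2}$
for $0<\theta\le1$, see \cite[\S2.4]{Da}.
Taking $\theta=T^{-2}$, we get $\|\phi\|_{L_\infty}\le CT\|\phi\|$ for all linear
combinations $\phi$ of the $\phi_j$ with $p_j\le T$. Equivalently,
\begin{equation}
\label{21}
\sum_{p_j\le T}|\phi_j(x')|^2\le CT^2\quad\text{a.e. in } U,\qquad T\ge1 .
\end{equation}

\begin{defi}
A statement depending on $t$ holds \emph{for most $t$} if the set of those $t\in[T,2T]$
for which it fails has outer measure $o(T)$ as $T\to\infty$.
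\end{defi}

Finitely many such statements hold simultaneously for most $t$.

\begin{theorem}
\label{t21}
Let $M,\de>0$. Then for most $t$
$$
\int_{S(1/t)}\left(|\phi|^2+t^{-2}|\n\phi|^2\right)dx'\le\de\|\phi\|^2
\qquad\forall\ \phi\in{\cal E}(t,M).
$$
\end{theorem}

\subsection{Nearly straight pieces}
Denote by $B_r(y)$ the open disk of radius $r$ centered at $y$, and let $B_r=B_r(0)$.
The first lemma is an elementary case of the estimate for restrictions
of eigenfunctions to curves \cite{BGT}.

\begin{lemma}
\label{l21}
Let $L\ge1$ and $\Delta\Phi+\Phi=0$ in $B_{3L}$. Then, with an absolute constant $C$,
$$
\int_{B_{2L}\cap\{|z_2|<2\}}|\Phi|^2dz\le CL^{-1/2}\int_{B_{3L}}|\Phi|^2dz .
$$
\end{lemma}

\begin{proof}
Let the last integral be equal to $1$. Then $\|\n\Phi\|_{L_2(B_{5L/2})}\le C$.
Fix $\zeta\in C_0^\infty(B_{5/2})$ with $\zeta=1$ in $B_2$, and put $v(z)=\zeta(z/L)\Phi(z)$.
We have $\|(\Delta+1)v\|_{L_2}\le C/L$, so
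$$
\int_{\R^2}\omega(\xi)|\hat v(\xi)|^2d\xi\le C,\qquad \omega(\xi)=1+L^2(|\xi|^2-1)^2 .
$$
The substitution $\xi_2=L^{-1/2}r$ gives
$$
\int_\R\frac{d\xi_2}{\omega(\xi)}\le
L^{-1/2}\sup_{c\in\R}\int_\R\frac{dr}{1+(r^2-c)^2}\le CL^{-1/2}.
$$
By the Cauchy inequality in $\xi_2$ and the Plancherel theorem in $\xi_1$,
we have $\int_\R|v(z_1,z_2)|^2dz_1\le CL^{-1/2}$ for every $z_2$.
It remains to integrate over $|z_2|<2$.
\end{proof}

Fix $L\ge6$. We call a point $y\in\Sigma$ \emph{$t$-good} if for all $\phi\in\dom A$
\begin{equation}
\label{22}
\int_{S(2/t)\cap B_{2L/t}(y)}|\phi|^2dx'\le
C_0L^{-1/2}\int_{U\cap B_{4L/t}(y)}\left(|\phi|^2+t^{-3}|(A-t^2)\phi|^2\right)dx' .
\end{equation}

\begin{lemma}
\label{l22}
There is an absolute constant $C_0$ such that every regular point $y\in\Sigma$
is $t$-good for all sufficiently large $t$.
\end{lemma}

\begin{proof}
Suppose that \eqref{22} fails for $t=t_l\to\infty$ and $\phi=\phi^l$.
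Pass to the variable $z=t_l(x'-y)$. Denote the images of $U$, $s$, $t_l^{-2}A$
by $U_l$, $s_l$, $A_l$, and extend $s_l$ by zero outside $U_l$.
Normalize $\phi^l$ so that the integral on the right of \eqref{22}, taken with respect
to $dz$, equals $1$. Then
$$
\|\phi^l\|_{L_2(U_l\cap B_{4L})}\le1,\qquad
\|(A_l-1)\phi^l\|^2_{L_2(U_l\cap B_{4L})}\le t_l^{-1}.
$$
Take a real $\zeta\in C_0^\infty(B_{4L})$ with $\zeta=1$ in $B_{3L}$.
Testing $A_l\phi^l$ against $\zeta^2\phi^l$, we see that the norms of $\zeta\phi^l$
in $W^1_2(U_l)$ are bounded.
If $y\in\dd U$, extend $\zeta\phi^l$ across the boundary, by zero for $A_D$ and by reflection
in the Lipschitz graph for $A_N$. Dilations do not change the Lipschitz constant.
So in all cases we get a bounded sequence in $W^1_2(\R^2)$ with supports in a fixed disk.
A subsequence converges to some $\phi$, weakly in $W^1_2$ and strongly in $L_2$.

Rotate the coordinates so that the tangent at $y$ is the line $z_2=0$.
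The images of $\Sigma$ converge locally uniformly to this line.
The functions $s_l$ converge boundedly a.e. to a function $s_\infty$ which takes constant values
$s_\pm$ for $\pm z_2>0$. We may assume that $s_+>0$; then $s_-=0$ exactly when $y\in\dd U$.
Let $B^+=B_{3L}\cap\{z_2>0\}$. Put $D=B^+$ if $y\in\dd U$, and $D=B_{3L}$ if $y\in U$.
In the limit we obtain
\begin{equation}
\label{23}
\int_D|\phi|^2dz\le1,\qquad
\int_{D\cap B_{2L}\cap\{|z_2|<2\}}|\phi|^2dz\ge C_0L^{-1/2},
\end{equation}
\begin{equation}
\label{24}
\int_D s_\infty\left(\n\phi\cdot\n\eta-\phi\eta\right)dz=0
\qquad\forall\ \eta\in C_0^\infty(B_{3L}).
\end{equation}
There is one exception: if $y\in\dd U$ and $A=A_D$, then \eqref{24} holds for
$\eta\in C_0^\infty(B^+)$, and $\phi=0$ for $z_2=0$.

If $y\in\dd U$, the odd or the even extension of $\phi|_{B^+}$ solves $\Delta\Phi+\Phi=0$
in $B_{3L}$. If $y\in U$, put $\phi^*(z)=\phi(z_1,-z_2)$ and consider in $B^+$ the functions
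$$
\phi_D=\phi-\phi^*,\qquad \phi_N=\frac{s_+\phi+s_-\phi^*}{s_++s_-}.
$$
Both solve the Helmholtz equation. The first one vanishes for $z_2=0$.
The second one satisfies the Neumann condition there, by \eqref{24} with even $\eta$.
So they extend by reflection to solutions in $B_{3L}$,
and $|\phi|,|\phi^*|\le|\phi_N|+|\phi_D|$ in $B^+$.

In each case Lemma \ref{l21} bounds the second integral in \eqref{23} by $C_1L^{-1/2}$,
with an absolute constant $C_1$. For $C_0=2C_1$ this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t21}}
Fix $L\ge6$. Let $G_T$ be the set of points of $\Sigma$ which are $t$-good for all $t\ge T$.
Both sides of \eqref{22} are continuous in $y$, so $G_T$ is closed.
The sets $G_T$ increase with $T$, and by Lemma \ref{l22} they exhaust almost all of $\Sigma$.
Thus the length $\ell_T$ of $\Sigma\setminus G_T$ tends to zero. Put
$$
Z_T=\{x'\in S(2/T):\ B_{3/T}(x')\cap G_T=\emptyset\}.
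$$
If $T$ is large and $x'\in Z_T$, then $B_{3/T}(x')$ contains a part of $\Sigma\setminus G_T$
of length at least $1/T$. By the Fubini theorem $T^{-1}|Z_T|\le9\pi T^{-2}\ell_T$, that is,
\begin{equation}
\label{25}
|Z_T|=o(1/T).
\end{equation}

Let $T\ge 1+M^2$, $t\in[T,2T]$ and $\phi\in{\cal E}(t,M)$.
Choose a maximal $(L/t)$-separated set $\{y_i\}\subset G_T$.
As $3/T\le L/t$, the disks $B_{2L/t}(y_i)$ cover $S(2/t)\setminus Z_T$.
No point lies in more than $81$ of the disks $B_{4L/t}(y_i)$.
Summing \eqref{22} and using $\|(A-t^2)\phi\|\le3Mt\|\phi\|$, we get
$$
\int_{S(2/t)\setminus Z_T}|\phi|^2dx'\le CL^{-1/2}\|\phi\|^2,
$$
where $C$ depends only on $\inf s$. On $Z_T$ we use the Cauchy inequality:
$$
\int_{Z_T}|\phi|^2dx'\le\beta_T(t)\|\phi\|^2,\qquad
\beta_T(t)=\sum_{|p_j-t|\le M}\int_{Z_T}|\phi_j|^2dx' .
$$
By \eqref{21} and \eqref{25},
$$
\int_T^{2T}\beta_T(t)\,dt\le2M\sum_{p_j\le3T}\int_{Z_T}|\phi_j|^2dx'\le CMT^2|Z_T|=o(T).
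$$
So $\beta_T(t)\le L^{-1/2}$ outside a subset of $[T,2T]$ of measure $o(T)$.
Therefore, for most $t$,
\begin{equation}
\label{26}
\|\phi\|^2_{L_2(S(2/t))}\le CL^{-1/2}\|\phi\|^2\qquad\forall\ \phi\in{\cal E}(t,M),
\end{equation}
with $C$ independent of $L$.

To estimate the gradient, take a Lipschitz function $\zeta$ with $0\le\zeta\le1$,
$|\n\zeta|\le t$, equal to $1$ on $S(1/t)$ and to $0$ on $U\setminus S(2/t)$.
Testing $A\phi$ against $\zeta^2\phi$ gives
$$
\|\zeta\n\phi\|^2\le2\|A\phi\|\,\|\zeta^2\phi\|+4\|\phi\n\zeta\|^2
\le Ct^2\|\phi\|\,\|\phi\|_{L_2(S(2/t))}.
$$
Since $L$ in \eqref{26} is arbitrary, the theorem follows. \qed

\section{Auxiliary statements}
\label{s3}
\subsection{Vector operators on the cross-section}
For fields $f=(f',f_3)$ on $U$, $f'=(f_1,f_2)$, consider the form
$$
\mathfrak a(f,f)=\int_U s\left(|\rot f'|^2+|\div_s f'|^2+|\n f_3|^2\right)dx'
$$
in $L_2(U,\C^3;s\,dx')$. Under the conditions $f'_\tau=0$, $f_3\in\mathring W^1_2(U)$
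it generates an operator $A_\tau(s)$. Under the conditions $(sf')_\nu=0$, $f_3\in W^1_2(U)$
it generates an operator $A_\nu(s)$. Put $\n^\perp=(-\dd_2,\dd_1)$.

\begin{lemma}
\label{l31}
The orthogonal complement of the kernel of $A_\tau(s)$ has an orthogonal basis of eigenfields
\begin{equation}
\label{31}
(\n\phi,0),\qquad (s^{-1}\n^\perp\psi,0),\qquad (0,\phi).
\end{equation}
Here $\phi$ and $\psi$ run over the basis eigenfunctions of $A_D(s)$ and $A_N(1/s)$
with positive eigenvalues, and each field has the same eigenvalue as the function generating it.
The same holds for $A_\nu(s)$, with $A_N(s)$ and $A_D(1/s)$ in place of $A_D(s)$ and $A_N(1/s)$.
\end{lemma}

\begin{proof}
The third component splits off, so we consider plane fields. Let $p^2$ be the eigenvalue.
For $f'=\n\phi$ we have $\rot f'=0$ and $\div_s f'=-p^2\phi$.
For $f'=s^{-1}\n^\perp\psi$ we have $s\rot f'=-p^2\psi$ and $\div_s f'=0$.
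The boundary conditions on $\phi$, $\psi$ give the required condition on $f'$.
For $g$ in the form domain they also give
$$
\int_U\phi\,\div(s\overline{g'})\,dx'=-\int_U s\<\n\phi,g'\>dx',\qquad
\int_U\psi\,\rot\overline{g'}\,dx'=-\int_U\<\n^\perp\psi,g'\>dx'.
$$
Hence $\mathfrak a(f,g)=p^2(f,g)$. The two families are mutually orthogonal,
because one of the functions $\phi$, $\psi$ vanishes on $\dd U$.

The eigenfunctions of a scalar operator span a dense subspace of its form domain.
So a field orthogonal to both families is orthogonal to $\n\phi$ and $s^{-1}\n^\perp\psi$
for all $\phi$, $\psi$ in the respective form domains.
This means that $\rot f'=0$, $\div_s f'=0$ and the boundary condition holds.
Thus the field lies in the kernel.
\end{proof}

From now on $A$ is any of the operators $A_D(s)$, $A_N(s)$, $A_\tau(s)$, $A_\nu(s)$.
We keep the notation $p_j$, $\phi_j$, ${\cal E}(t,M)$ for all of them.
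In the vector case an element $f\in{\cal E}(t,M)$, $t>2M$, is an orthogonal sum of three fields
of the form \eqref{31}, generated by elements of the scalar spaces ${\cal E}(t,M)$.
For the first two of them $\|\phi\|,\|\psi\|\le 2t^{-1}\|f\|$.
Hence Theorem \ref{t21} shows that for all $M,\de>0$ and for most $t$
\begin{equation}
\label{32}
\int_{S(1/t)}|f|^2dx'\le\de\|f\|^2\qquad\forall\ f\in{\cal E}(t,M).
\end{equation}

\subsection{Separation of variables}
Let ${\cal X}(A)$ be the space of antiperiodic functions or fields
$$
f(x)=\sum_{n\in\pi+2\pi\Z}\ \sum_j f_{nj}\,\phi_j(x')e^{inx_3},\qquad
\|f\|_{\cal X}^2=\sum_{n,j}(n^2+p_j^2)|f_{nj}|^2<\infty .
$$
For $A_N$ it consists of the antiperiodic functions which are locally $W^1_2$ up to the boundary.
For $A_D$ they must also vanish on $\dd\Pi$. In the scalar and in the vector case, respectively, put
$$
q_s(u,w)=\int_\O s\<\n u,\n w\>dx,\qquad
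q_s(u,w)=\int_\O s\left(\<\rot u,\rot w\>+\div_s u\,\div_s\overline w\right)dx .
$$

\begin{lemma}
\label{l32}
For every profile $s$ we have ${\cal X}(A_\tau(s))=F_\pi(s,\tau)$ and
${\cal X}(A_\nu(s))=F_\pi(s,\nu)$. For $f,g\in{\cal X}(A)$ and $t\in\R$,
\begin{equation}
\label{33}
q_s(e^{-tx_3}f,\,e^{tx_3}g)=\sum_{n,j}\left((n+it)^2+p_j^2\right)f_{nj}\overline{g_{nj}} .
\end{equation}
\end{lemma}

\begin{proof}
The scalar case is clear. The spaces $F_\pi$ are invariant under translations in $x_3$,
so they are the orthogonal sums of their Fourier modes.
Let $u=f(x')e^{izx_3}$. Up to signs and order, the components of $e^{-izx_3}\rot u$ are
$\rot f'$ and those of $\n f_3-izf'$. Also $e^{-izx_3}\div_s u=\div_s f'+izf_3$.
Applying these formulas in $U$ and to the extensions by zero, we see that $f(x')e^{inx_3}$
lies in $F_\pi$ if and only if $f$ lies in the form domain of $A$.

Now let $z=n+it$ and $w=g(x')e^{i\overline zx_3}$. Then
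$$
q_s(u,w)=\mathfrak a(f,g)+z^2(f,g)
+iz\bigl[(\n f_3,g')+(f_3,\div_s g')\bigr]-iz\bigl[(f',\n g_3)+(\div_s f',g_3)\bigr],
$$
where the scalar products carry the weight $s$. Both brackets vanish by the boundary conditions.
Pairs of modes with different $n$ contribute zero.
For $t=0$ this identifies the spaces and their norms, and summation over $n$ gives \eqref{33}.
\end{proof}

\subsection{Convex cross-sections}

\begin{lemma}
\label{l33}
Let $s=1$. Suppose that either $A$ is scalar, or $U$ is convex. Then
$\|f\|_{W^1_2(\O)}\le C\|f\|_{\cal X}$ on ${\cal X}(A)$,
and \eqref{21} holds both a.e. in $U$ and, for the traces, a.e. on $\dd U$.
\end{lemma}

\begin{proof}
The first claim is obvious for scalar $A$. For vector $A$ it follows from
Lemma \ref{l32} and Theorem \ref{tFP}.
In particular $\phi_j\in W^1_2(U)$, so a bound valid a.e. in $U$ passes to the traces.
It remains to prove \eqref{21} in $U$ for the vector operators.

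Let $A_0$ be $A_D(1)$ or $A_N(1)$. We recall the classical Bernstein estimate
\begin{equation}
\label{34}
\|\n e^{-\theta A_0}\phi\|_{L_\infty}\le(2\theta)^{-1/2}\|\phi\|_{L_\infty},
\qquad \phi\ \text{real}.
\end{equation}
Let first $U$ be smooth and convex, $\phi\in C_0^\infty(U)$ and $w=e^{-\theta A_0}\phi$.
The function $P=w^2+2\theta|\n w|^2$ satisfies
$(\dd_\theta-\Delta)P=-4\theta|\n^2w|^2\le0$.
Under either boundary condition $\dd_\nu P=-4\theta\varkappa|\n w|^2\le0$,
where $\varkappa$ is the curvature of $\dd U$. The maximum principle gives \eqref{34}.
A general convex $U$ is an increasing union of smooth convex domains,
and the corresponding Dirichlet and Neumann semigroups converge locally in $L_2$.
So \eqref{34} holds in $U$. It extends to all bounded $\phi$ by approximation in $L_2$
without increasing the sup-norm.

Thus $\|\n e^{-\theta A_0}\|_{L_2\to L_\infty}\le C\theta^{-1}$ for $\theta\le1$.
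For the eigenfunctions of $A_0$ this yields $\sum_{p_j\le T}|\n\phi_j|^2\le CT^4$.
Summing over dyadic intervals, we get $\sum_{0<p_j\le T}p_j^{-2}|\n\phi_j|^2\le CT^2$.
Now apply Lemma \ref{l31}. As $U$ is simply connected, the kernels of $A_\tau(1)$, $A_\nu(1)$
contain no fields other than multiples of $(0,0,1)$.
\end{proof}

\section{A priori estimates}
\label{s4}
\subsection{Boundary layer}
For $t\ge1$ introduce in ${\cal X}(A)$ the norm
$$
\|f\|_t^2=\sum_{n,j}|h_{nj}|\,|f_{nj}|^2,\qquad h_{nj}=(n+it)^2+p_j^2 .
$$
Given $f$, define $g\in{\cal X}(A)$ by $g_{nj}=f_{nj}h_{nj}/|h_{nj}|$. By \eqref{33},
\begin{equation}
\label{41}
\|g\|_t=\|f\|_t,\qquad q_s(e^{-tx_3}f,\,e^{tx_3}g)=\|f\|_t^2 .
\end{equation}
We have $|h_{nj}|=\rho_{nj}\rho^+_{nj}$, where
$$
\rho_{nj}=|n+i(t-p_j)|\ge\pi,\qquad
t\le\rho^+_{nj}=|n+i(t+p_j)|\le\rho_{nj}+2t .
$$
Since $n^2+p_j^2\le(\rho^+_{nj})^2$, it follows that
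\begin{equation}
\label{42}
|h_{nj}|\ge t\rho_{nj},\qquad n^2+p_j^2\le\left(1+2t/\rho_{nj}\right)|h_{nj}| .
\end{equation}
In particular,
\begin{equation}
\label{43}
\|f\|\le t^{-1/2}\|f\|_t,\qquad \|f\|_{\cal X}\le(2t)^{1/2}\|f\|_t .
\end{equation}
In the layer $\O_t=S(1/t)\times(0,1)$ the first of these estimates can be improved.

\begin{theorem}
\label{t41}
Let $\de>0$. Then for most $t$
$$
\|f\|_{L_2(\O_t)}\le\de\,t^{-1/2}\|f\|_t\qquad\forall\ f\in{\cal X}(A).
$$
\end{theorem}

\begin{proof}
Write $f=f^{(1)}+f^{(2)}$, where $f^{(1)}$ contains the terms with $|p_j-t|\le M$.
By \eqref{42}, $\|f^{(2)}\|^2\le(Mt)^{-1}\|f\|_t^2$. Fix a large $M$.
For each $x_3$ the function $f^{(1)}(\cdot,x_3)$ belongs to ${\cal E}(t,M)$.
Apply \eqref{32} to it with a small constant, integrate over $x_3$, and use \eqref{43}.
\end{proof}

Below $\chi_t(x')$ denotes a Lipschitz function on $U$ such that
$$
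0\le\chi_t\le1,\quad |\n\chi_t|\le2t,\quad
\chi_t=0\ \text{on}\ S(1/(2t)),\quad \chi_t=1\ \text{on}\ U\setminus S(1/t).
$$

\subsection{Singular potentials}

\begin{theorem}
\label{t42}
Let $A$ be as in Lemma \ref{l33}. Let $V\in L_{3/2}(\O)$ and $\sigma\in L_2(\Gamma)$
be nonnegative, and let $\de>0$. Then for most $t$
\begin{equation}
\label{44}
\int_\O V|f|^2dx+\int_\Gamma\sigma|f|^2dS\le\de\|f\|_t^2\qquad\forall\ f\in{\cal X}(A).
\end{equation}
\end{theorem}

\begin{proof}
1) Let $V$ and $\sigma$ be bounded. The first integral is estimated by \eqref{43}.
For the second one we apply the trace inequality for Lipschitz domains,
\begin{equation}
\label{45}
\|g\|^2_{L_2(\Gamma)}\le C\|g\|\,\|g\|_{W^1_2(\O)},
\end{equation}
to $g=(1-\chi_t)f$. By Lemma \ref{l33} and \eqref{43},
$$
\|f\|^2_{L_2(\Gamma)}\le C\|f\|_{L_2(\O_t)}\left(t\|f\|+\|f\|_{\cal X}\right)
\le Ct^{1/2}\|f\|_{L_2(\O_t)}\|f\|_t .
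$$
Now \eqref{44} follows from Theorem \ref{t41}.

2) Let $\int_\O V^{3/2}dx+\int_\Gamma\sigma^2dS\le\beta^2$, where $0<\beta<1$.
Consider the measure $m$ on $\R$ which has the masses
$$
\int_\O V^{3/2}|\phi_j|^2dx+\int_\Gamma\sigma^2|\phi_j|^2dS
$$
at the points $p_j\le4T$. By Lemma \ref{l33} its total mass is at most $C\beta^2T^2$.
By the Hardy--Littlewood maximal inequality, for all $t\in[T,2T]$ outside a set
of measure at most $C\beta T$ we have
\begin{equation}
\label{46}
m([t-r,t+r])\le\beta tr\qquad\forall\ r>0 .
\end{equation}
Fix such a $t$ and write $f=f_\infty+\sum_r f_r$, where $r$ runs over the numbers
$t,t/2,t/4,\dots$ which are not less than $\pi$.
Here $f_\infty$ contains the terms with $\rho_{nj}>t$,
and $f_r$ those with $r/2<\rho_{nj}\le r$.
Put $c_r=\|f_r\|_t$, so that $\sum_r c_r^2\le\|f\|_t^2$.

By \eqref{42}, $\|f_\infty\|^2_{\cal X}\le3\|f\|_t^2$.
The embeddings of $W^1_2(\O)$ in $L_6(\O)$ and $L_4(\Gamma)$ give
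\begin{equation}
\label{47}
\int_\O V|f_\infty|^2dx+\int_\Gamma\sigma|f_\infty|^2dS\le C\beta\|f\|_t^2 .
\end{equation}

The terms of $f_r$ have $|n|\le r$ and $|p_j-t|\le r$. Hence
$\|f_r\|_{\cal X}\le Ct\|f_r\|$, and by \eqref{42} and \eqref{45}
\begin{equation}
\label{48}
\|f_r\|^2\le\frac{2c_r^2}{rt},\qquad \|f_r\|^2_{L_2(\Gamma)}\le\frac{Cc_r^2}{r}.
\end{equation}
There are at most $r$ admissible values of $n$. So the Cauchy inequality gives
$$
|f_r(x)|^2\le r\|f_r\|^2\sum_{|p_j-t|\le r}|\phi_j(x')|^2 .
$$
Together with \eqref{46} and \eqref{48} this implies
\begin{equation}
\label{49}
\int_\O V^{3/2}|f_r|^2dx+\int_\Gamma\sigma^2|f_r|^2dS\le2\beta rc_r^2 .
\end{equation}
By the H\"older inequality,
$$
\int_\O V|f_r|^2dx\le\Bigl(\int_\O V^{3/2}|f_r|^2dx\Bigr)^{2/3}\|f_r\|^{2/3}
\le2\beta^{2/3}(r/t)^{1/3}c_r^2 .
$$
Summing a geometric series, we get $\|V^{1/2}\sum_r f_r\|\le C\beta^{1/3}\|f\|_t$.
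In the boundary integral we attach $\sigma$ to the factor with the smaller $r$.
By \eqref{48} and \eqref{49},
$$
\int_\Gamma\sigma\Bigl|\sum_r f_r\Bigr|^2dS
\le2\sum_{r\le r'}\|\sigma f_r\|_{L_2(\Gamma)}\|f_{r'}\|_{L_2(\Gamma)}
\le C\beta^{1/2}\sum_{r\le r'}\Bigl(\frac r{r'}\Bigr)^{1/2}c_rc_{r'}
\le C\beta^{1/2}\|f\|_t^2 .
$$
In view of \eqref{47}, the left side of \eqref{44} is at most $C\beta^{1/2}\|f\|_t^2$.
All constants in this step depend only on $U$.

3) For every $\beta$, arbitrary $V$ and $\sigma$ are sums of bounded functions
and of functions as in step 2.
So, for all sufficiently small $\beta$, the set of $t\in[T,2T]$ where \eqref{44} fails
has outer measure at most $C\beta T+o(T)$. It remains to let $\beta\to0$.
\end{proof}

\section{Proofs of the main theorems}
\label{s5}
\subsection{Integral identity}
\label{s51}
Let the assumptions of Theorem \ref{t11} hold. In case b) we put
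$\er_0=\mu_0=1$, $\er_1=\er$, $\mu_1=\mu$.
Fix $\la\in\R$, and let $(E,H)\in F_k(\er,\tau)\oplus F_k(\mu,\nu)$ solve \eqref{11},
where $k=\pi+it$. Put
$$
u=\er_1^{1/2}E,\quad v=\mu_1^{1/2}H,\quad
a=\frac{\n\er_1}{2\er_1},\quad b=\frac{\n\mu_1}{2\mu_1},\quad
\gamma=\er_0\mu_0(\er_1\mu_1)^{1/2}.
$$
Then $u\in F_k(\er_0,\tau)$ and $v\in F_k(\mu_0,\nu)$.
In case a) this holds because $\er_1^{\pm1/2}$, $\mu_1^{\pm1/2}$ are Lipschitz.
In case b) it follows from Theorem \ref{tFP}, since $W^2_{3/2}\subset W^1_3$
and functions from $W^1_3\cap L_\infty$ are multipliers in $W^1_2$.
The system \eqref{11} takes the form
\begin{equation}
\label{51}
\begin{aligned}
\er_0(\rot u-a\times u)&=i\la\gamma v,&\qquad \div_{\er_0}u+a\cdot u&=0,\\
\mu_0(\rot v-b\times v)&=-i\la\gamma u,&\qquad \div_{\mu_0}v+b\cdot v&=0 .
\end{aligned}
\end{equation}
By Lemma \ref{l32},
$$
f=e^{tx_3}u\in{\cal X}(A_\tau(\er_0)),\qquad \tilde f=e^{tx_3}v\in{\cal X}(A_\nu(\mu_0)).
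$$
Put $N=\|f\|_t+\|\tilde f\|_t$.

Let $s=\er_0$, $g\in{\cal X}(A_\tau(s))$ and $w=e^{tx_3}g$.
Multiply the equations in the first line of \eqref{51} by
$\rot\overline w-a\times\overline w$ and by $s(\div_s\overline w+a\cdot\overline w)$, respectively,
add them and integrate over $\O$. Since
$(a\times u)\cdot(a\times\overline w)+(a\cdot u)(a\cdot\overline w)=|a|^2\<u,w\>$, we obtain
\begin{equation}
\label{52}
q_s(u,w)=-I_1-I_2+i\la I_3,
\end{equation}
where
$$
I_1=\int_\O s\,a\cdot K\,dx,\qquad
K=u\div_s\overline w+\overline w\div_s u-u\times\rot\overline w-\overline w\times\rot u,
$$
$$
I_2=\int_\O\left(s|a|^2\<u,w\>+i\la\gamma\<v,a\times w\>\right)dx,\qquad
I_3=\int_\O\gamma\<v,\rot w\>dx .
$$
Away from $\Sigma\times\R$ the fields $u$, $w$ have locally square integrable curl
and divergence, so they belong to $W^1_{2,loc}$ there.
In that region $K$ is expressed through the Maxwell stress tensor:
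\begin{equation}
\label{53}
K_i=\sum_j\dd_j\Theta_{ij}+s^{-1}\left(u_i\,\overline w\cdot\n s+\overline w_i\,u\cdot\n s\right),
\qquad
\Theta_{ij}=u_i\overline w_j+\overline w_iu_j-\de_{ij}\<u,w\> .
\end{equation}
In all these products the exponential factors cancel, and the products are periodic.
So integration by parts in $\O$ produces no terms at $x_3=0$ and $x_3=1$.

\subsection{Estimates of the perturbation}

\begin{lemma}
\label{l51}
Let $\de>0$. Then for most $t$, for all solutions $(E,H)$ and all $g$,
$$
|I_1|+|I_2|+|I_3|\le\de N\|g\|_t .
$$
\end{lemma}

\begin{proof}
Call a quantity \emph{small} if for every $\de>0$ it is bounded by $\de N\|g\|_t$ for most $t$,
with an exceptional set independent of $E$, $H$, $g$. Put $\Phi=|f|+|\tilde f|$.

\emph{Case a).} Denote $Dg=|\rot g|+|\div_s g|+t|g|$, and define $Df$ in the same way.
By \eqref{33} with $t=0$ and by \eqref{43},
$$
\|\Phi\|\le Ct^{-1/2}N,\quad \|Df\|\le Ct^{1/2}N,\quad
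\|g\|\le t^{-1/2}\|g\|_t,\quad \|Dg\|\le Ct^{1/2}\|g\|_t .
$$
These bounds and Theorem \ref{t41} show that the integrals
$$
R_1=\int_\O\Phi|g|\,dx,\qquad R_2=\int_{\O_t}\left(\Phi\,Dg+|g|\,Df\right)dx
$$
are small. As $a$ is bounded, $|I_2|\le CR_1$.

The field $a$ is continuous in $\overline\Pi$. Given $\alpha>0$, choose a smooth periodic field
$a_\alpha$ with $|a-a_\alpha|\le\alpha$, and substitute in $I_1$
$$
a=(a-a_\alpha)+(1-\chi_t)a_\alpha+\chi_ta_\alpha .
$$
We have $|K|\le C(|f|\,Dg+|g|\,Df)$. So the first term contributes at most
$C\alpha N\|g\|_t$, and the second one at most $C(\alpha)R_2$.
The third term vanishes near $\Sigma\times\R$. For it we use \eqref{53} and move the derivatives
from $\Theta$ to $s\chi_ta_\alpha$. Since $|\Theta|\le C|f||g|$, its contribution is at most
$$
C(\alpha)\int_\O(1+|\n\chi_t|)\,|f||g|\,dx\le C(\alpha)(R_1+R_2).
$$
As $\alpha$ is arbitrary, $I_1$ is small.

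Finally,
$$
I_3=\int_\O(1-\chi_t)\gamma\<v,\rot w\>dx+\int_\O\<\rot(\chi_t\gamma v),w\>dx .
$$
The gradient of $\gamma$ is bounded outside $\Sigma\times\R$,
and $|\rot v|\le C(|u|+|v|)$ by \eqref{51}. Hence $|I_3|\le C(R_1+R_2)$.

\emph{Case b).} Now $s=1$ and $u,v,w\in W^1_2(\O)$.
The functions $a$, $b$ and $\Theta$ belong to $W^1_{3/2}(\O)$.
This space is embedded in $L_3(\O)$, and its traces lie in $L_2(\Gamma)$.
So we may integrate by parts up to the boundary in $I_1$, which gives
$$
|I_1|\le C\int_\O|\n a|\,|f||g|\,dx+C\int_\Gamma|a|\,|f||g|\,dS .
$$
As $w_\tau=0$, we have $I_3=\int_\O\<\rot(\gamma v),w\>dx$.
By \eqref{51} and the equality $\n\gamma=\gamma(a+b)$,
$$
|I_2|+|I_3|\le C\int_\O\left(1+|a|^2+|b|^2\right)\Phi|g|\,dx .
$$
All three integrals are small by the Cauchy inequality and Theorem \ref{t42}, applied with
$V=1+|a|^2+|b|^2+|\n a|\in L_{3/2}(\O)$ and $\sigma=|a|\in L_2(\Gamma)$.
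\end{proof}

\subsection{Completion of the proofs}

{\it Proof of Theorem \ref{t11}.}
Take in \eqref{52} the field $g$ from \eqref{41}.
By Lemma \ref{l51}, $\|f\|_t\le N/4$ for most $t$.

The second line of \eqref{51} gives the identity \eqref{52} with
$u,v,a,\er_0,\la$ replaced by $v,u,b,\mu_0,-\la$, and with $g\in{\cal X}(A_\nu(\mu_0))$.
The proof of Lemma \ref{l51} applies with one change: in case b) the integration by parts
in $\int_\O\gamma\<u,\rot w\>dx$ is justified by the condition $u_\tau=0$.
Thus $\|\tilde f\|_t\le N/4$ for most $t$.

For a value of $t$ at which both estimates hold we get $N\le N/2$, so $E=H=0$.
It remains to apply Lemma \ref{l11}. \qed

\medskip
{\it Proof of Theorem \ref{t12}.}
The Gelfand transform turns ${\cal H}$ into a direct integral of operators ${\cal H}(k)$.
They form an entire analytic family of type (B) with compact resolvents \cite[\S VII.4]{Kato}.
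In the self-adjoint case this excludes singular continuous spectrum, as in Lemma \ref{l11}.

Suppose that $\la\in\C$ is an eigenvalue of ${\cal H}$. Then it is an eigenvalue of ${\cal H}(k)$
for a set of real $k$ of positive measure. By the analytic Fredholm theorem,
it is an eigenvalue for all $k\in\C$.
Take $k=\pi+it$, and let $A$ be $A_N(1)$ or $A_D(1)$, acting on each of the $m$ components.
We get a nonzero $f\in{\cal X}(A)$ such that
$$
q_1(e^{-tx_3}f,\,e^{tx_3}g)+\int_\O\<(V-\la)f,g\>dx+\int_\Gamma\<\sigma f,g\>dS=0
\qquad\forall\ g\in{\cal X}(A).
$$
Choose $g$ as in \eqref{41}. The Cauchy inequality and Theorem \ref{t42},
applied to $|V|+|\la|$ and $|\sigma|$, give $\|f\|_t^2\le\frac12\|f\|_t^2$ for most $t$.
This is a contradiction. \qed

\medskip
{\it Proof of Theorem \ref{t13}.}
The Floquet transform in $x'$ represents the operator as a direct integral, over real $k'$,
of Maxwell operators on $(\R^2/\Lambda)\times\R$. They act on fields which are
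$k'$-quasiperiodic in $x'$. It suffices to show that each of them has absolutely continuous spectrum.

We repeat the proof of Theorem \ref{t11} a), with the torus in place of $U$
and the quasiperiodicity conditions in place of all boundary conditions.
The bound \eqref{21} remains valid, because the quasiperiodic heat kernel is dominated
in absolute value by the periodic one. Lemma \ref{l22} is local.
In Lemmas \ref{l31} and \ref{l32} and in \S\ref{s51} the integrands are $\Lambda$-periodic,
so the integrations by parts are unchanged. The remaining steps use only these facts. \qed

\end{document}
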